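\documentclass[aps,prd,twocolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Can solar neutrino decay be hidden?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing solar limits on the $\nu_2$ lifetime rest on assumptions about
the decay products. We show that the day-night effect makes these
assumptions unnecessary. There is a combination of the Super-Kamiokande
day and night rates in which a $\nu_2$ counts far more than anything it
can decay into. It gives $\tau_2/m_2 > 1.0\times10^{-4}$ s/eV (90\% C.L.)
for any branching ratios, daughter spectra and decay chains, and for
either mass ordering. This is within a factor of 1.5 of the best that the
same data allow: we exhibit a decay that preserves every daytime signal
and is not excluded at $1.5\times10^{-4}$ s/eV. For undetected daughters,
we combine the low-energy solar data with the JUNO mixing parameters and
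use the $^8$B flux to predict the $^7$Be flux. We obtain
$\tau_2/m_2 > 3.7\times10^{-3}$ s/eV, or $2.5\times10^{-3}$ s/eV without
the recent xenon measurements. The best previous solar limit is
$1.9\times10^{-3}$ s/eV.
\end{abstract}

\maketitle

\section{Introduction}

A solar neutrino spends 499 s in flight, far longer than any neutrino in
a terrestrial beam. A mass eigenstate of energy $E$ survives the trip with
probability $e^{-k/E}$, where
\begin{equation}
k = \frac{Lm}{\tau}
= 0.499\ {\rm MeV}\left(\frac{10^{-3}\ {\rm s/eV}}{\tau/m}\right).
\label{k}
\end{equation}
Since the expected signals are seen, it is tempting to infer that $k$ is
small.

Beacom and Bell~\cite{BB} explained why this does not follow. Decay can be
offset by a change in the mixing parameters or in the $^8$B flux, and
active daughters can stand in for their parents. They concluded that no
strong model-independent bound was yet possible, and anticipated that one
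would eventually be set near $\tau/m\sim10^{-4}$ s/eV.

Reactor experiments have since fixed the mixing parameters~\cite{JUNO}.
The daughters, however, have been dealt with only by assumption. Most
analyses take them to be
undetectable~\cite{early,Berryman,Picoreti,SNOdecay,Beccaria}, and the
strongest of these is the combined fit by the Sudbury Neutrino Observatory
(SNO)~\cite{SNOdecay}. Others adopt a specific coupling to a massless
boson~\cite{Funcke,deGouvea}. To our knowledge, no limit has been shown to
hold for all decay modes.

In this paper we derive such a limit, show that it is nearly optimal, and
also strengthen the limit for undetected daughters. The results are
collected in Table~\ref{summary}.

\begin{table}[b]
\caption{\label{summary} Solar lower limits on $\tau_2/m_2$, in s/eV.
Values in parentheses omit the xenon data.}
\begin{tabular}{lccc}
Daughters & C.L. & Previous~\cite{SNOdecay} & This work \\
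\hline\hline
Arbitrary  & 90\% & none               & $1.0\times10^{-4}$ \\
Undetected & 90\% & $1.9\times10^{-3}$ & $3.7\,(2.5)\times10^{-3}$ \\
Undetected & 99\% & $1.0\times10^{-3}$ & $1.7\,(1.2)\times10^{-3}$ \\
\hline\hline
\end{tabular}
\end{table}

We build on two known facts. The first is that regeneration in the Earth
is proportional to the difference of the $\nu_2$ and $\nu_1$
fluxes~\cite{Chiang,Blennow}. The $\nu_2$ content of the flux was studied
for stable neutrinos in Ref.~\cite{Nunokawa}, and day-night effects in the
presence of decay in Ref.~\cite{Indumathi}. What is new here is an
inequality that holds whatever the daughters are. The second fact is that
the $^8$B flux acts as a thermometer which nearly fixes the $^7$Be
flux~\cite{thermo}.

All of our numbers follow by arithmetic from published summary results,
with Gaussian errors. We have not simulated any detector.

\section{Neutrino Decay Models}
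\label{models}

We write down no Lagrangian. We assume that production, mixing and
detection are standard, that decay takes place in vacuum between the Sun
and Earth, and that the mass eigenstates arrive incoherently. Each decay
product is either one of the three known neutrinos or antineutrinos, or is
undetected.

Beyond this, the decay is arbitrary. There may be any number of channels,
with any multiplicities and spectra. Products may decay again, including
sterile states that decay back to active ones. The $\nu_3$ may be
unstable, and the mass scale and ordering are free. As usual, $\nu_1$ and
$\nu_2$ are the solar pair, with $m_1<m_2$.

Two properties are common to all of these models:
\begin{enumerate}
\item[(a)] The energies of the descendants of a neutrino add up to no more
than its own.
\item[(b)] The descendants of a $\nu_2$ are lighter than it, so none of
them is a $\nu_2$.
\end{enumerate}

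Two observations narrow the possibilities. First, if both $\nu_1$ and
$\nu_2$ decayed on solar-system scales, only $\nu_3$, with its 2\% electron
content, could have produced the SN1987A signal. At least one of the pair
is therefore long-lived~\cite{Frieman,Berryman}. If it is $\nu_2$ there is
nothing to prove, so we take $\nu_1$ to be stable.

Second, searches for solar $\bar\nu_e$ limit their flux above 4 MeV to
about $10^4$ cm$^{-2}$s$^{-1}$, whatever the spectrum~\cite{antinu}. This
is 0.2\% of the $^8$B flux, so $\bar\nu_1$ and $\bar\nu_2$ daughters are
negligible at those energies. We retain $\bar\nu_3$.

\section{Solar $\nu_2$ Decay}

We use the JUNO values $\sin^2\theta_{12}=0.304$ and
$\delta m^2=7.39\times10^{-5}$ eV$^2$~\cite{JUNO}, assigning an error of
0.007 to the former, and $\sin^2\theta_{13}=0.022$. The electron contents
$p_i=|U_{ei}|^2$ are then 0.681, 0.297 and 0.022.

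Propagation in the Sun is adiabatic, and the mass eigenstates leave it
with fractions
\begin{equation}
f_{1,2}=\tfrac12\cos^2\theta_{13}\,(1\pm\cos2\theta_m),\qquad f_3=p_3 ,
\end{equation}
where
\begin{equation}
\cos2\theta_m=\frac{\cos2\theta_{12}-\zeta}
{\sqrt{(\cos2\theta_{12}-\zeta)^2+\sin^22\theta_{12}}}
\end{equation}
and $\zeta=2EV\cos^2\theta_{13}/\delta m^2$. The mean potentials at
production are $V=4.68$, 6.16, 5.13 and $6.81\times10^{-12}$ eV for $pp$,
$^7$Be, $pep$ and $^8$B neutrinos~\cite{deHolanda}. For these four sources,
$f_2=0.315$, 0.360, 0.387 and 0.899 at $E=0.33$, 0.862, 1.44 and 10 MeV.

By day, a $\nu_i$ interacts with strength
\begin{equation}
\eta_i=\epsilon+(1-\epsilon)\,p_i
\label{eta}
\end{equation}
relative to a $\nu_e$, where $\epsilon$ is the ratio of the $\nu_\mu$ and
$\nu_e$ cross sections in the detector.

We call a lifetime excluded at 90\% (99\%) C.L. if it fits worse than
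stable neutrinos by $\Delta\chi^2>2.71$ (6.63). Measuring $\Delta\chi^2$
from the overall best fit instead could only strengthen the limits.

\subsection{Undetected Daughters}
\label{invisible}

We begin with the standard benchmark, in which only $\nu_2$ decays and its
products are lost. A signal at energy $E$ then falls by the fraction
$q\,(1-e^{-k/E})$, where
\begin{equation}
q=f_2\eta_2\Big/\sum_i f_i\eta_i .
\end{equation}
We take $\epsilon=0$ for gallium and chlorine, 0.27 for the xenon
detectors, and 0.30, 0.22 and 0.20 for the $pp$, $^7$Be and $pep$ signals
in Borexino. For continuous spectra we use the mean detected energy. This
understates the deficit, because $1-e^{-k/E}$ is convex for $E>k/2$.

We take the $pp$, $pep$, $^{13}$N and $^{15}$O$+^{17}$F fluxes to be 596,
1.43, 2.80 and $2.12\times10^8$ cm$^{-2}$s$^{-1}$~\cite{SFIII}. The direct
prediction for $^7$Be is uncertain by about 7\%. However,
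Ref.~\cite{thermo} showed that $\Phi_{\rm Be}/\Phi_{\rm B}^{0.465}$ is
independent of opacity and composition to about 0.5\%, and scales with the
nuclear rates as
\begin{equation}
S_{11}^{0.209}S_{33}^{-0.240}S_{34}^{0.478}S_{17}^{-0.465}S_{e7}^{0.465}.
\end{equation}
We assign these five factors errors of 1.5, 6.5, 5.1, 3.5 and 2\%,
following Ref.~\cite{SFIII}, for a total of 3.5\%. The high- and
low-metallicity models tabulated there have
$(\Phi_{\rm Be}/10^9,\Phi_{\rm B}/10^6)=(4.85,5.03)$ and $(4.52,4.31)$, in
cm$^{-2}$s$^{-1}$. Both give
\begin{equation}
\Phi_{\rm Be}=4.95\times10^9\,(1\pm0.035)
\left(\frac{\Phi_{\rm B}}{5.25\times10^6}\right)^{0.465}.
\label{Be}
\end{equation}

SNO measures $\Phi_{\rm B}=(5.25\pm0.20)\times10^6$ with neutral
currents~\cite{SNO}. That signal is itself depleted by decay, with
$q=0.87$ and $E\simeq9$ MeV. The true $^8$B flux is thus larger by
$0.097\,k/{\rm MeV}$, and Eq.~(\ref{Be}) raises the $^7$Be flux by
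$0.045\,k/{\rm MeV}$. This hides part of the deficit, which becomes
\begin{equation}
\delta(k)=\sum q\,(1-e^{-k/E})-h\,k .
\label{delta}
\end{equation}
The sum runs over the sources contributing to a measurement, with each $q$
weighted by that source's share of the rate, and $h$ is 0.045/MeV times the
$^7$Be share. The $^8$B parts of the radiochemical rates are normalized to
SNO, so their depletion cancels.

\begin{table*}
\caption{\label{data} Inputs for Sec.~\ref{invisible}. Here $r$ is the
fractional excess of the measurement over the prediction for stable
neutrinos, and $\sigma$ is its total error. Energies are in MeV, $h$ is in
MeV$^{-1}$, and fluxes are in cm$^{-2}$s$^{-1}$. The last column is
$z=(r+\delta)/\sigma$ at $k=0.13$ MeV.}
\begin{tabular}{lccrclcr}
Data & Measured & Predicted & $r$ & $\sigma$ & $(q,E)$ & $h$ & $z$ \\
\hline\hline
Gallium (SNU)~\cite{SAGE} & $66.1\pm3.1$ & 64.8 & 0.020 & 0.068 &
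(0.101, 0.33), (0.059, 0.862), (0.012, 1.2) & 0.013 & 0.89 \\
Borexino $^7$Be ($10^9$)~\cite{Borexino} & $4.99\pm0.14$ & 4.95 & 0.008 & 0.048 &
(0.258, 0.862) & 0.045 & 0.80 \\
Borexino $pp$ (cpd/100 t)~\cite{Borexino} & $134\pm14$ & 131 & 0.023 & 0.108 &
(0.237, 0.38) & 0 & 0.85 \\
Borexino $pep$ ($10^8$)~\cite{Borexino} & $1.27\pm0.21$ & 1.43 & $-0.11$ & 0.144 &
(0.275, 1.44) & 0 & $-0.60$ \\
Chlorine (SNU)~\cite{Cl} & $2.56\pm0.23$ & 2.82 & $-0.092$ & 0.090 &
(0.045, 0.862), (0.017, 1.4) & 0.010 & $-0.95$ \\
\hline
XENONnT $pp$ ($10^{10}$)~\cite{XENON} & $10.2\pm2.0$ & 5.96 & 0.71 & 0.336 &
(0.23, 0.33) & 0 & 2.34 \\
PandaX-4T $pp$ ($10^{10}$)~\cite{PandaX} & $8.5\pm3.5$ & 5.96 & 0.43 & 0.59 &
(0.23, 0.33) & 0 & 0.86 \\
\hline\hline
\end{tabular}
\end{table*}

Table~\ref{data} lists the inputs. With the cross sections of
Ref.~\cite{Bahcall}, the gallium rate consists of 38.1 ($pp$), 18.8
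($^7$Be), 3.6 ($pep$ and CNO) and 4.3 ($^8$B) SNU. The chlorine rate
consists of 0.62 ($^7$Be), 0.22 ($pep$ and CNO) and 1.98 ($^8$B) SNU.

The errors are added in quadrature. For gallium they are 3.1 (experiment),
3.0 (cross sections), 0.7 ($^7$Be flux), 0.5 (other fluxes) and 0.5
($\theta_{12}$) SNU. We use the upward cross-section errors, which are the
ones that can mask decay. A smaller cross section, as the gallium anomaly
might suggest, would strengthen our limit. For $^7$Be the errors are 2.7\%
(experiment), 3.5\% [Eq.~(\ref{Be})], 1.8\% ($\Phi_{\rm B}$) and 0.5\%
($\theta_{12}$). For chlorine we add a theory error of 0.11 SNU.

We form $\chi^2=\sum z^2$ with $z=(r+\delta)/\sigma$. The shared errors
give the first two rows a correlation $\rho=0.16$, so these enter as
$(z_1^2+z_2^2-2\rho z_1z_2)/(1-\rho^2)$. A similar correlation between
chlorine and $^7$Be is omitted, which slightly weakens the limit. The
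resulting $\Delta\chi^2$ is
\begin{center}
\begin{tabular}{lcccccc}
$k$ (MeV) & 0.10 & 0.13 & 0.15 & 0.20 & 0.30 & 0.40 \\
\hline
All data  & 1.92 & 2.64 & 3.13 & 4.41 & 7.0 & 9.5 \\
No xenon  & 0.98 & 1.45 & 1.79 & 2.71 & 4.7 & 6.8 \\
\end{tabular}
\end{center}
It stays above the last column for all $k$ up to the general limit of
Sec.~\ref{general}. Hence $k<0.133$ MeV, or
\begin{equation}
\tau_2/m_2>3.7\times10^{-3}\ {\rm s/eV}\quad(90\%\ {\rm C.L.}).
\label{invlimit}
\end{equation}

The XENONnT flux is $2\sigma$ high, and a $^{14}$C background has been
discussed as a cause~\cite{DeRomeri}. Dropping both xenon results gives
$k<0.20$ MeV, or $2.5\times10^{-3}$ s/eV, which still improves on
Ref.~\cite{SNOdecay}. We have not used the shape of the $^8$B spectrum,
which by itself probes only $k$ of several MeV~\cite{SNOdecay}.

\subsection{A Decay That Preserves Every Daytime Signal}
\label{hidden}

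Equation~(\ref{invlimit}) can be evaded completely. Suppose that the
ordering is inverted and the masses are near 0.4 eV, as tritium decay
still allows~\cite{KATRIN}. Let $\nu_2$ decay through scalar couplings to a
massless boson and either $\nu_1$ or $\nu_3$, with branching ratios $b$ and
$1-b$. As Ref.~\cite{BB} stressed, the daughter in such a decay is a
neutrino with almost the full parent energy. Here it keeps at least
$m_3^2/m_2^2=98.4\%$. Now choose
\begin{equation}
b=\frac{p_2-p_3}{p_1-p_3}=0.418 .
\label{b}
\end{equation}
Then $b\,p_1+(1-b)\,p_3=p_2$, so by Eq.~(\ref{eta}),
\begin{equation}
b\,\eta_1+(1-b)\,\eta_3=\eta_2\quad\mbox{for every }\epsilon .
\end{equation}

Apart from the slight energy loss, all daytime charged-current,
neutral-current and elastic-scattering spectra are unchanged, {\it for any
lifetime}. Better measurements of these spectra, or better knowledge of
the fluxes, would hardly help. A model-independent bound has to come from
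an observable that distinguishes a $\nu_2$ from a mixture with the same
flavor content.

\subsection{Arbitrary Daughters}
\label{general}

The Earth provides such an observable. At night, to first order in the
terrestrial potential $V_\oplus$ and averaged over oscillations, the
electron contents become $p_2+\Delta$ and $p_1-\Delta$, while $p_3$ is
unaffected. Here~\cite{Chiang,Blennow}
\begin{equation}
\Delta=\cos^4\theta_{13}\,\sin^22\theta_{12}\,\frac{EV_\oplus}{\delta m^2}.
\label{regen}
\end{equation}
Only $\nu_2$ makes the Sun brighter at night, and by property (b), its
decay cannot replace it.

Super-Kamiokande (SK) measures this effect by fitting the amplitude of the
expected variation~\cite{SK}. We treat the fit as a count of recoil
electrons with a nondecreasing weight $w(T)$, since both the expected
asymmetry and the signal-to-background ratio rise with the recoil energy
$T$. The response to a $\nu_e$ is then
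\begin{equation}
c(E)=\int_0^1 dy\;w(yE)\,\frac{d\sigma}{dy}.
\end{equation}
For $E\gg m_e$, $d\sigma/dy$ is $E$ times a function of $y$. It follows
that {\it $c(E)/E$ is nondecreasing}. Because of the threshold, $c(E)$ is
negligible below $E_0=4$ MeV. The inequality below needs nothing else
about $w$. We normalize $c$ so that $\int\lambda c\,dE=1$, where
$\lambda(E)$ is the $^8$B spectrum, and write $\langle\cdots\rangle$ for
averages with weight $\lambda c$.

Let $\phi_i(E)$ be the actual fluxes at Earth, daughters included. The
daytime rate is $S$, and by Eq.~(\ref{regen}) the nighttime excess is
proportional to $D$, where
\begin{eqnarray}
S&=&\int dE\;c(E)\sum_i\eta_i\,\phi_i(E),\\
D&=&\int dE\;c(E)\,E\,[\phi_2(E)-\phi_1(E)].
\end{eqnarray}
For SK, $\epsilon=0.155$, so $\eta_i=0.730$, 0.406 and 0.174. Consider
\begin{equation}
Y=S+\kappa D,\qquad
\kappa=\frac{\eta_1-\eta_3}{E_0}=\frac{0.139}{\rm MeV}.
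\end{equation}
A $\nu_i$ arriving with energy $E$ contributes to $Y$ the amount
\begin{eqnarray}
u_1&=&(\eta_1-\kappa E)\,c(E),\nonumber\\
u_2&=&(\eta_2+\kappa E)\,c(E),\\
u_3&=&\eta_3\,c(E).\nonumber
\end{eqnarray}
Our choice of $\kappa$ makes $u_1\le u_3\le u_2$ at all detectable
energies. A $\bar\nu_3$ contributes no more than a $\nu_3$, because its
cross section differs by the exchange of the larger (left-handed) and
smaller (right-handed) couplings in $g_L^2+g_R^2(1-y)^2$.

Now follow a $\nu_2$ of energy $E$ that decays on the way. Let its
descendants at Earth have energies $E_j$, however many steps it took to
make them. By property (b), each contributes at most $\eta_3c(E_j)$. By
property (a) and the monotonicity of $c(E)/E$, their total is at most
\begin{equation}
\eta_3\sum_j c(E_j)\le\eta_3\,\frac{c(E)}{E}\sum_jE_j\le\eta_3\,c(E).
\label{key}
\end{equation}
At 10 MeV, this is less than a tenth of what the parent would have
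contributed.

A $\nu_3$ may have $\nu_2$ descendants. Since $u_2(E)/E$ is also
nondecreasing, the same argument shows that a $\nu_3$ and its descendants
contribute at most $u_2(E)$. Adding the three components of the solar flux
gives $Y\le\Phi_{\rm B}\,{\cal Y}(k)$, with
\begin{eqnarray}
{\cal Y}(k)&=&\big\langle f_1(\eta_1-\kappa E)+f_2\eta_3
+f_3(\eta_2+\kappa E)\nonumber\\
&&{}+f_2\,(\eta_2-\eta_3+\kappa E)\,e^{-k/E}\big\rangle .
\label{main}
\end{eqnarray}
This is our main inequality. The only decay parameter in it is the $\nu_2$
lifetime, and it is not an expansion in $k$.

To evaluate it, we need little more than the mean energy. With
$\lambda\propto E^2(15.1-E)^{2.75}$~\cite{Raffelt} ($E$ in MeV), a flat
weight, $c\propto E-4$, gives $\langle E\rangle=8.9$ MeV. A linearly rising
weight, $c\propto(E-4.5)^2$, gives 10.0 MeV. We adopt 10 MeV, which gives
the weaker limit. The functions being averaged are almost linear: for
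$k=5$ MeV, the one in Eq.~(\ref{main}) is 0.51, 0.75, 1.03, 1.31 and 1.60
at $E=6$, 8, 10, 12 and 14 MeV. We may therefore evaluate them at
$\langle E\rangle$, to about 1\%. With $f_1=0.079$ and $f_2=0.899$,
\begin{equation}
{\cal Y}(k)=0.144+1.458\,e^{-k/10\,{\rm MeV}}.
\label{Ynum}
\end{equation}

We turn to the data, quoting fluxes in $10^6$ cm$^{-2}$s$^{-1}$. SK
measures a $\nu_e$-equivalent flux of $2.336\pm0.044$~\cite{SK}. Its ratio
to the undistorted spectrum is nearly flat in $T$, so the weighting matters
little. Correcting to daytime and enlarging the error, we take
$S=2.30\pm0.07$.

For $\delta m^2=7.5\times10^{-5}$ eV$^2$, SK finds a day-night asymmetry of
$(-2.74\pm0.83\pm0.32)\%$ and expects $-1.72\%$~\cite{SK}. Rescaled to the
JUNO splitting, the expectation is $-1.76\%$. The ratio of measured to
expected asymmetry is thus
\begin{equation}
A=1.56\pm0.51 .
\label{A}
\end{equation}
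For stable neutrinos,
$D/S=\langle E(f_2-f_1)\rangle/\langle\sum f_i\eta_i\rangle
=8.20\ {\rm MeV}/0.427=19.2$ MeV. The measured value of $Y$ is then
\begin{equation}
Y=S\,(1+2.67A)=11.9\pm3.15 .
\end{equation}

The flux $\Phi_{\rm B}$ must now come from theory, since any measurement of
it could include daughters. We use $5.07\pm0.76$, which has both the
largest value and the largest error among the three models in
Ref.~\cite{SFIII}.

By the Cauchy-Schwarz inequality, the $\chi^2$ of the pair $(S,D)$ is at
least that of the single combination $Y$. Minimizing over $\Phi_{\rm B}$
subject to $Y\le\Phi_{\rm B}{\cal Y}$, we find that every model in
Sec.~\ref{models} has
\begin{equation}
\chi^2\ge\frac{(11.9-5.07\,{\cal Y})^2}{3.15^2+(0.76\,{\cal Y})^2}.
\label{chi}
\end{equation}
Stable neutrinos have $\chi^2=1.38$, of which 1.21 comes from $A$ and 0.17
from $S$. The right side of Eq.~(\ref{chi}) increases with $k$, and it
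exceeds $1.38+2.71$ once ${\cal Y}<1.05$. By Eq.~(\ref{Ynum}), this
requires $k<4.8$ MeV, or
\begin{equation}
\tau_2/m_2>1.0\times10^{-4}\ {\rm s/eV}\quad(90\%\ {\rm C.L.})
\label{genlimit}
\end{equation}
for all decay modes.

\subsection{How Much Room Is Left}

The limit changes little when the assumptions are varied. For
$\langle E\rangle=9$ or 11 MeV, it becomes $1.2$ or $0.95\times10^{-4}$
s/eV. If we ignore SN1987A and let $\nu_1$ decay too, Eq.~(\ref{key})
applies to it as well. The constant in Eq.~(\ref{Ynum}) rises to 0.210, and
the limit is $0.9\times10^{-4}$ s/eV. Using $D$ alone
($\kappa\to\infty$) removes any need to relate the responses of $S$ and
$D$, and gives $0.85\times10^{-4}$ s/eV.

The limit does benefit from the measured asymmetry being $1.1\sigma$ above
its expectation. For $A=1$ with the same error, it would be
$4\times10^{-5}$ s/eV.

A sharper inequality would gain little. In the model of
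Sec.~\ref{hidden}, each decay removes one $\nu_2$ and adds a $\nu_1$ with
probability $b$, so
\begin{eqnarray}
A&=&1-\frac{(1+b)f_2}{f_2-f_1}\,(1-e^{-k/E})\nonumber\\
&=&1-1.55\,(1-e^{-k/10\,{\rm MeV}}).
\end{eqnarray}
For $\tau_2/m_2=1.5\times10^{-4}$ s/eV this is $A=0.56$, which costs
$\Delta\chi^2=2.6$ against Eq.~(\ref{A}). The time-averaged rates shift by
less than about 1\%. This model is therefore allowed. The best
model-independent limit obtainable from solar rates, spectra and the SK
asymmetry lies between $1.0$ and $1.5\times10^{-4}$ s/eV. Independent
knowledge of the mass ordering or scale could remove this example, and with
it the upper end of the range.

\section{Other Neutrino Decays}

SN1987A does not say which member of the solar pair is
long-lived~\cite{Martinez}, so a separate limit on $\nu_1$ is of interest.
The calculation of Sec.~\ref{invisible} applies with $h\simeq0$ and with
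the $\nu_1$ shares in place of $q$. In the order of Table~\ref{data}, these
are (0.487, 0.231, 0.044), 0.734, 0.753, 0.717, (0.175, 0.060), 0.76 and
0.76. We find $\Delta\chi^2=2.5$ at $k=0.03$ MeV and 3.8 at 0.04 MeV. For
undetected daughters, this gives
\begin{equation}
\tau_1/m_1>1.6\times10^{-2}\ {\rm s/eV}\quad(90\%\ {\rm C.L.}).
\end{equation}
At $2\sigma$ the limit is $1.2\times10^{-2}$ s/eV, compared with the
previous solar value of $4\times10^{-3}$ s/eV~\cite{Berryman}. The solar
$\nu_3$ fraction is too small to constrain in this way.

Much longer lifetimes have been excluded with SN1987A~\cite{Volpe} and
IceCube~\cite{Valera}, but for specified daughters and with two
eigenstates decaying. Those limits do not replace Eq.~(\ref{genlimit}). The
decay of Sec.~\ref{hidden}, for example, preserves the electron-flavor flux
from any source. Cosmological limits~\cite{Chen} are also far stronger
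where they apply, but they are indirect and depend on the masses and decay
products.

\section{Conclusions}

Solar neutrino decay can be hidden by day, but not at night. Our results
are as follows.

\begin{enumerate}

\item
The day-night effect sets a lower bound on the flux of $\nu_2$ that reaches
Earth. This gives $\tau_2/m_2>1.0\times10^{-4}$ s/eV for arbitrary
daughters, and establishes the bound that Ref.~\cite{BB} anticipated.

\item
One decay mode preserves all daytime signals and is allowed at
$1.5\times10^{-4}$ s/eV. Limits of order $10^{-3}$ s/eV from these data
therefore cannot be model-independent.

\item
For undetected daughters, the limit is $3.7\times10^{-3}$ s/eV, about twice
the best previous solar value. Without the xenon data it is
$2.5\times10^{-3}$ s/eV.

\item
Our treatment of the detectors is approximate. Equation~(\ref{main}) could
be applied directly to the SK data with the collaboration's own weights.
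Further progress on the general limit depends mainly on a better
measurement of the day-night effect, as expected from Hyper-Kamiokande and
DUNE.

\end{enumerate}

\end{document}
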